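# Existence of Clustered Chimera States in Rings of Type-I Excitable Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of nonlocally coupled oscillators above a saddle-node bifurcation on a limit cycle show clustered chimera states whose mean phase velocity profile flips as the excitability threshold is approached. We prove that such states exist as exact periodic solutions of the continuum limit of the full planar model, at small positive coupling strength. The interaction function is computed in closed form. It shows that the flip accompanies a change from attractive to repulsive effective coupling. We construct antiphase chimeras on both sides of this change. A second construction gives chimeras with arbitrarily many clusters at every distance above the threshold. Stability is not proved.

## 1. Introduction

In 2002, Kuramoto and Battogtokh found that a ring of identical oscillators can split into a locked and a drifting part, and they described this state by a self-consistency equation [1]. Abrams and Strogatz named it a chimera and solved that equation perturbatively near global coupling [2]. For sinusoidally coupled phase oscillators, the Ott–Antonsen reduction [3] later led to a detailed bifurcation theory, including antiphase chimeras on branches that start from incoherence [4, 5]. Cascades of multi-cluster chimeras were also found for repulsive coupling [6, 7].

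Less is known when the oscillators have an amplitude or the interaction has higher harmonics. The available studies use simulation, approximate phase reduction, or numerical solution of self-consistency equations [8–12]. Periodic measure-valued solutions of mean-field equations have been obtained by fixed-point methods [13]. A chimera, however, must also be distinguished from the synchronous and incoherent solutions of the same equation.

Vüllings, Hizanidis, Omelchenko and Hövel [14] reported clustered chimeras in simulations of a model of type-I excitability. Far from the threshold, the incoherent oscillators were faster than the coherent ones (a *normal* profile). Closer to it they were slower (a *flipped* profile), and the reason was left open. Kalle et al. [15] later linked flipped profiles of Stuart–Landau oscillators to the sign of the coupling phase. In [14], however, that phase is fixed.

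In this work we prove existence of both kinds of chimera in the model of [14]. We know of no earlier existence proof for it. Its unit is the saddle-node infinite period (SNIPER) oscillator

$$\dot z=f(z)=z(1-|z|^2)+iz\,(b-\operatorname{Re}z),\qquad z\in\mathbb C. \tag{1}$$

For $b>1$ the unit circle is an attracting cycle. Throughout,

$$\Omega=\sqrt{b^2-1},\qquad a=b-\Omega,\qquad q=a^2 .$$

Section 2 introduces the ring and states the results. Section 3 computes the effective coupling, and Section 4 connects the averaged and planar systems. Sections 5 and 6 contain the two constructions, and Section 7 concludes.

## 2. The model

In complex notation, the network of [14] is

$$\dot z_j=f(z_j)+\frac{\sigma e^{-i\phi}}{2R}\sum_{|m-j|\le R}(z_m-z_j),\qquad j\in\mathbb Z/N\mathbb Z. \tag{2}$$

Let $N\to\infty$ with $R/N\to r\in(0,1/2)$. A state is then a measurable family of probability measures $\mu_{x,t}$, $x\in\mathbb R/\mathbb Z$, transported by

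$$\dot z=f(z)+\sigma e^{-i\phi}\big(W(x,t)-z\big),\qquad W(x,t)=\frac1{2r}\int_{x-r}^{x+r}\!\int z\,d\mu_{x',t}\,dx'. \tag{3}$$

Consider a $T$-periodic solution.

- An arc of the ring is **coherent** if $\mu_{x,t}=\delta_{z(x,t)}$ almost everywhere on it. Here $z(x,t)$ is continuous in $x$, turns once per period, and is an attracting periodic orbit of the oscillator forced by $W(x,\cdot)$.
- An arc is **incoherent** if the forced trajectories near the unit circle have mean phase velocities bounded away from $2\pi/T$. In our solutions, the phase distributions on such arcs approach smooth positive densities as $\sigma\to0$.

A **chimera** has arcs of both kinds. A **$2k$-cluster antiphase chimera** satisfies $\mu_{-x,t}=\mu_{x,t}$ and $\mu_{x+1/(2k),t}=\mu_{x,t+T/2}$. It has an incoherent arc around each point $(2j+1)/(4k)$ and at least one coherent arc between any two consecutive such points.

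Define an effective phase lag $\alpha$ and a critical coupling phase $\phi_*$ by

$$\alpha=\phi+\alpha_0,\qquad \tan\alpha_0=a\,\frac{1+13q-9q^2+3q^3}{1+12q+2q^2+2q^3-q^4},\qquad \cot\phi_*=\frac{4b-3\Omega}{2(b^2+3)}, \tag{4}$$

with $\alpha_0,\phi_*\in(0,\pi/2)$.

**Theorem 1.** *Let $k\ge1$. In each of the following cases, (3) has a $2k$-cluster antiphase chimera for all sufficiently small $\sigma>0$. Its profile is normal if $\sin2\alpha>0$ and flipped if $\sin2\alpha<0$.*

*(a) $|\sin2\pi kr|\ge4/5$, $\cos\alpha\,\sin2\pi kr>0$, $b\ge b_0$ and $Cb^{-3}\le|\cot\alpha|\le1/5$. The constants $b_0$ and $C$ depend only on $kr$.*

*(b) $\phi=\pi/2-0.1$, $0.15\le kr\le0.25$ and $b\ge6$. The profile is normal.*

*(c) $\phi=\pi/2-0.1$, $kr=0.7$ and $4.2\le b\le4.5$. The profile is flipped.*

*(d) $\phi=\pi/2-0.1$, $0.70\le kr\le0.72$ and $b>1$ is close enough to $1$. The profile is flipped.*

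Cases (b)–(d) use the coupling phase of [14]. The normal states with 2, 4 and 6 clusters displayed there have $kr=0.18,\ 0.16,\ 0.18$ and $b\ge7$, so their values of $(b,\phi,r)$ fall under (b). The flipped states with 4, 6, 8, 10 and 24 clusters all have $kr=0.70$ or $0.72$.

**Theorem 2.** *For every $b>1$ and $\eta>0$ there is an $l_0$ with the following property. Let $l\ge l_0$ and $k>2l$ be integers, and let $r=(l+\frac14)/k$. For every sufficiently small $\sigma>0$ there is a $\phi$ with $|\phi-\phi_*|<\eta$ for which (3) has a normal chimera. It has $k$ coherent arcs alternating with $k$ incoherent arcs, and together these fill at least a fraction $1-\eta$ of the ring. The same holds near $\phi_*+\pi$ with a flipped profile.*

Large finite rings follow these solutions, by the usual mean-field coupling argument. Take $R=\lfloor rN\rfloor$. Independently for each $j$, draw $x_j$ uniformly from the $j$th cell and $z_j(0)$ from $\mu_{x_j,0}$. Let $\tilde z_j$ be the corresponding trajectories of (3). They are independent, so their local average differs from $W(x_j,t)$ by $O(N^{-1/2})$ in mean. All trajectories stay in a fixed disc, and Gronwall's inequality gives $\mathbb E|z_j-\tilde z_j|\le Ce^{Ct}N^{-1/2}$.

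## 3. Impact of the bifurcation parameter on the effective coupling

We use the standard phase reduction [16] and write $\oint$ for the mean over a phase variable. In polar coordinates, (1) reads $\dot\rho=\rho(1-\rho^2)$, $\dot\varphi=b-\rho\cos\varphi$. The cycle is

$$z_0(\theta)=\frac{e^{i\theta}+a}{1+ae^{i\theta}}=a+(1-q)\sum_{n\ge1}(-a)^{n-1}e^{in\theta},\qquad \dot\theta=\Omega .$$

Let $\Theta(z)$ be the asymptotic phase. Its gradient on the cycle, written as a complex number, is $Z=(Z_\rho+iZ_\varphi)z_0$ with $Z_\varphi=(b+\cos\theta)/\Omega$. Differentiating $\nabla\Theta\cdot f=\Omega$ in $\rho$ gives $\Omega Z_\rho'=2Z_\rho+(1+b\cos\theta)/\Omega$. The periodic solution is

$$Z_\rho=-\frac1{2\Omega}+\frac b\Omega\,\frac{\Omega\sin\theta-2\cos\theta}{b^2+3}.$$

The interaction function, with its mean removed, is

$$\Gamma_\phi(\chi)=\operatorname{Re}\,e^{-i\phi}\oint\bar Z(\theta)\,\big(z_0(\theta+\chi)-a\big)\,d\theta=\operatorname{Re}\sum_{n\ge1}c_ne^{in\chi},\qquad c_n=e^{-i\phi}\gamma_n .$$

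As a function of $e^{i\theta}$, $\bar Z$ has two poles in the unit disc, at $0$ and $-a$. At the latter, $Z_\varphi=0$ and $Z_\rho=C_0$. The residues give

$$\gamma_n=A\,\delta_{n1}+C_0(1-q)^2q^{n-1},\qquad A=-i-\frac{b(2-i\Omega)}{b^2+3},\qquad C_0=\frac{\Omega(3-2ib)}{2(b^2+3)}. \tag{5}$$

Substituting $b=(1+q)/(2a)$ and $\Omega=(1-q)/(2a)$ yields

$$\gamma_1=-\frac{a(1+13q-9q^2+3q^3)+i(1+12q+2q^2+2q^3-q^4)}{1+14q+q^2}.$$

Hence $c_1=-i|\gamma_1|e^{-i\alpha}$, and the first harmonic of $\Gamma_\phi$ is $|\gamma_1|\sin(\chi-\alpha)$. It is attractive for $\cos\alpha>0$ and repulsive for $\cos\alpha<0$.

The fraction in (4) that multiplies $a$ lies in $[1,1+q]$ for $q\le0.09$. It is at least $1/2$ for all $q\le1$, because twice its numerator minus its denominator is $(1-q)(1+15q-5q^2-q^3)$. At $\phi=\pi/2-0.1$, the first harmonic is therefore **repulsive for $1<b\le5.03$ and attractive for $b\ge5.09$**.

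For Theorem 2 we need the whole function. From (5), $\sum n\gamma_n=A+C_0=-e^{i\phi_*}/\sin\phi_*$, so $\Gamma_{\phi_*}'(0)=0$. Put $\Gamma_0=\Gamma_{\phi_*}-\Gamma_{\phi_*}(0)$. Summing the series gives

$$\Gamma_0(\chi)=\frac{1-\cos\chi}{\sin\phi_*}+\operatorname{Re}\frac{e^{-i\phi_*}C_0\,q\,(e^{i\chi}-1)^2}{1-qe^{i\chi}}\ \ge\ \frac{1-\cos\chi}{2}. \tag{6}$$

The inequality holds for every $b>1$, since $2|C_0|q/(1-q)=a\sqrt{b^2+9/4}\,/(b^2+3)\le1/2$.

## 4. Role of the coupling strength

For $\sigma>0$, drifting oscillators may lock at high-order resonances, so a given field need not determine their distribution. We therefore treat the response to a field as a set.

Put $\xi=2\pi kx$ and $s=2\pi kr$. Let $G$ be the average over $[\xi-s,\xi+s]$. It multiplies $\cos j\xi$ by $g_j=\sin(js)/(js)$, with $g_0=1$. Write $\langle\cdot\rangle$ for the mean over $\xi$ and $\|\cdot\|$ for the corresponding $L^2$ norm.

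Given a continuous function $V(\xi,\tau)$ on the two-torus and a real number $\Delta$, consider

$$\dot z=f(z)+\sigma e^{-i\phi}\big(a+V(\xi,\tau)-z\big),\qquad \dot\tau=\frac{2\pi}{T}:=\Omega+\sigma\big(\Delta-\Gamma_\phi(0)\big). \tag{7}$$

We keep $V$ and $\Delta$ in fixed bounded sets and take $\sigma\ge0$ small. For a suitable $C$, the annulus $\mathcal A_\sigma=\{|\rho-1|\le C\sigma\}$ is forward invariant.

The relative phase $\psi=\Theta(z)-\tau$ obeys $\dot\psi=\sigma h$, where

$$h=\operatorname{Re}\big[\overline{\nabla\Theta}\,e^{-i\phi}(a+V-z)\big]+\Gamma_\phi(0)-\Delta .$$

On the unit circle, the $\tau$-average of $h$ at fixed $\psi$ is $F-\Delta$, with

$$F(\xi,\psi)=\operatorname{Re}\,e^{-i\phi}\oint\bar Z(\psi+\tau)V(\xi,\tau)\,d\tau .$$

The function $F$ is smooth in $\psi$, and primes denote $\psi$-derivatives. On $\mathcal A_\sigma$, the period map changes the phase by

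$$\psi\mapsto\psi+\sigma T(F-\Delta)+O(\sigma^2). \tag{8}$$

Call a probability measure $\Pi$ on $\{(\xi,\tau,z):z\in\mathcal A_\sigma\}$ **admissible** if three conditions hold.

1. It is invariant under (7), and its $\xi$-marginal is uniform.
2. $\int g'h\,d\Pi=0$ for every smooth $g(\xi,\psi)$. For $\sigma>0$ this follows from invariance.
3. It gives no mass to the open set
$$\mathcal O=\Big\{\max_\psi F>\Delta+\sqrt\sigma,\quad \min_\psi F<\Delta-\sqrt\sigma,\quad F'(\xi,\psi)>\sigma^{1/5}\Big\}.$$

Such a measure disintegrates into a periodic family $\mu_{\xi,\tau}$ transported by (7). Let $\mathcal R_\sigma(V,\Delta,\phi)$ be the set of all fields $G\int(z-a)\,d\mu_{\xi,\tau}$ obtained in this way. For $\sigma>0$, **a fixed point $V\in\mathcal R_\sigma$ is an exact periodic solution of (3)**, with $W=a+V$.

For $\sigma=0$, an admissible measure is a family $\nu_\xi(d\psi)$ of stationary measures of $\dot\psi=F-\Delta$. At almost every $\xi$ there are two possibilities.

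- *Drifting:* $F-\Delta$ has no zero, and $\nu_\xi\propto d\psi/|F-\Delta|$.
- *Locked:* $\nu_\xi$ is carried by zeros of $F-\Delta$ at which $F'\le0$.

A fixed point of $\mathcal R_0$ satisfies the self-consistency equation

$$F=\operatorname{Re}\sum_{n\ge1}F_ne^{-in\psi},\qquad F_n=c_nGm_n,\qquad m_n(\xi)=\int e^{in\psi}d\nu_\xi . \tag{9}$$

Here $F$ has zero mean in $\psi$, so all drifting oscillators move in the direction of $-\Delta$. The profile is normal for $\Delta<0$ and flipped for $\Delta>0$.

**Lemma 1.** *The values of $\mathcal R$ are nonempty and convex, and lie in a fixed compact set of continuous functions. The graph is closed jointly in $(\sigma,V,\Delta,\phi)$, including at $\sigma=0$. If $V$ is invariant under $\xi\mapsto-\xi$ or $(\xi,\tau)\mapsto(\xi+\pi,\tau+\pi)$, the same holds with $\Pi$ restricted to have these symmetries.*

*Proof.* Conditions 1–3 are convex. They pass to weak limits, because $\mathcal O$ is open jointly in the variables and parameters. The output fields are bounded, Lipschitz in $\tau$ by transport, and Lipschitz in $\xi$ because of $G$. Their Fourier coefficients are weakly continuous in $\Pi$. This gives compactness and the closed graph.

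For nonemptiness, fix $\sigma>0$ and $\xi$. If $F-\Delta$ does not pass both levels $\pm\sqrt\sigma$, any invariant measure will do.

Otherwise, choose an interval $[\psi_1,\psi_2]$ with $F-\Delta=\sqrt\sigma$ at $\psi_1$, $F-\Delta=-\sqrt\sigma$ at $\psi_2$, and $|F-\Delta|<\sqrt\sigma$ inside. By (8), the period map preserves this interval, so there is an invariant measure within $O(\sigma)$ of it. If $F'=v>0$ at a point of the interval, then $F$ rises by at least $v^2/(2\max|F''|)$ before $\psi_2$. Hence $F'\le O(\sigma^{1/4})$ on the interval, and the measure avoids $\mathcal O$.

Average these measures over finer and finer grids in $\xi$, take a weak limit, and symmetrize. Letting $\sigma\to0$ covers $\sigma=0$. ∎

**Lemma 2.** *Let fixed points with $\sigma\downarrow0$ converge to one with $\sigma=0$. A closed arc on which the limiting $F-\Delta$ has no zero is eventually incoherent. A closed arc on which it has exactly two zeros, both simple, is eventually coherent.*

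*Proof.* In the first case, (8) shows that $\int^\psi d\psi'/(F-\Delta)$ increases by $\sigma T+O(\sigma^2)$ per period. The mean phase velocity is therefore

$$\frac{2\pi}T+\sigma\Big(\oint\frac{d\psi}{F-\Delta}\Big)^{-1}+o(\sigma).$$

By condition 2, the phase distribution converges to the drifting density.

In the second case, a small neighbourhood of the unstable zero lies in $\mathcal O$. By (8), every other point enters a small invariant neighbourhood of the stable zero. There the Jacobian of the period map in $(\psi,\rho)$ is

$$\begin{pmatrix}1+\sigma TF'+O(\sigma^2)&O(\sigma)\\ O(\sigma)&e^{-2T}+O(\sigma)\end{pmatrix}.$$

This is a contraction in the norm $|\delta\psi|+\sqrt\sigma\,|\delta\rho|$. The measure is thus concentrated on the unique fixed point, which is attracting and continuous in $\xi$. ∎

We use two standard results for maps in a Banach space that have nonempty convex values, closed graph and relatively compact range. Such a map of a nonempty closed convex set into itself has a fixed point [17]. The Leray–Schauder degree also extends to such maps [18]. It is invariant under homotopies in this class without boundary fixed points, and nonzero degree implies a fixed point.

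## 5. Impact of the coupling range: antiphase chimeras

### 5.1 The direction of the profile

The following inequalities take the place of the Ott–Antonsen closure.

**Lemma 3.** *Let $F=\operatorname{Re}\sum_{n\ge1}F_ne^{-in\psi}$ and $\Delta\ne0$, and let $\nu$ be drifting or locked. Put $y=\Delta^{-1}\int F\,d\nu$ and $\lambda=\int F'd\nu$. Then $0\le y\le1$ and $\lambda\le0$, with $\lambda=0$ in the drifting case and $y=1$ in the locked case. Moreover,*

$$|m_n|^2\le y,\qquad 2|m_1|^2\le y(1+|m_2|),\qquad |m_n|\le y+\frac{|F_n|}{2|\Delta|}. \tag{10}$$

*In the drifting case, if $\Delta>0$ and $\sum_{n\ge2}|F_n|\le\epsilon$, then*

$$|F_1|^2\le\Delta y\,(2\Delta+3\epsilon-\Delta y). \tag{11}$$

*Proof.* Let $\Phi=F/\Delta$. For every continuous $g$,

$$\int(1-\Phi)g\,d\nu=(1-y)\oint g .$$

In the locked case both sides vanish. In the drifting case $1-y$ is the harmonic mean of $1-\Phi$, which lies in $(0,1]$, and $\lambda$ is a multiple of $\oint F'/(\Delta-F)=0$.

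Taking $g=\Phi$ gives $\int\Phi^2d\nu=y$. Taking $g=e^{in\psi}$ gives $m_n=\int\Phi e^{in\psi}d\nu$. Cauchy–Schwarz yields the first two bounds in (10); for the second, rotate $\psi$ so that $m_1\ge0$. Taking $g=(1+\Phi)e^{in\psi}$ gives

$$m_n=\int\Phi^2e^{in\psi}d\nu+(1-y)\frac{F_n}{2\Delta},$$

which yields the third.

For (11), rotate so that $F_1\ge0$, and let $P$ be the Poisson kernel with parameter $\zeta\in(0,1)$ and mean $1$. Cauchy–Schwarz gives $1-y\le\oint(1-\Phi)P^2$. For $n\ge0$,

$$(1-\zeta^2)\oint P^2e^{in\psi}=\zeta^n\big(2+(n-1)(1-\zeta^2)\big).$$

For $n\ge2$ this is at most $3\zeta^2$, because $(n-1)\zeta^{n-2}\le\sum_{j=0}^{n-2}\zeta^{2j}$. Hence

$$2\zeta|F_1|\le\Delta y+\zeta^2(2\Delta+3\epsilon-\Delta y).$$

Optimizing in $\zeta$ gives (11). ∎

For a solution of (9), put $Y=\langle y\rangle$, $L=\langle|\lambda|\rangle$ and $Q_n=\langle\bar m_nGm_n\rangle\in\mathbb R$. Then $|Q_n|\le Y$, and

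$$\Delta Y=\sum_nQ_n\operatorname{Re}c_n,\qquad L=-\sum_nnQ_n\operatorname{Im}c_n. \tag{12}$$

**Proposition 1.** *Suppose $\sin2\alpha\ne0$. Every solution of (9) with $F\not\equiv0$ and $|\Delta|>\sum_{n\ge2}|\gamma_n|(1+n|\tan\alpha|)$ satisfies $\Delta\sin2\alpha<0$.*

*Proof.* Eliminating $Q_1$ from (12) gives

$$L+\Delta Y\cot\alpha=\sum_{n\ge2}(\cot\alpha\operatorname{Re}c_n-n\operatorname{Im}c_n)\,Q_n .$$

Here $L\ge0$ and $Y>0$. If $\Delta\cot\alpha>0$, the left side exceeds the modulus of the right side. ∎

No spatial symmetry was assumed. For $\sin\alpha>0$, a flipped state in this range thus requires a repulsive first harmonic. By (12) it also requires $Q_1<0$, that is, spatial modes with $g_j<0$. The function $\sin s/s$ is most negative at $kr\approx0.715$, consistent with the flipped cluster numbers in [14].

### 5.2 An existence criterion

Impose both symmetries of Lemma 1. Then $m_n$ contains only modes $\cos j\xi$ with $j\equiv n\pmod2$.

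Assume $|\sin s|\ge4/5$, $g_1\cos\alpha>0$ and $\sin\alpha\neq0$. We seek $\Delta$ with the sign of $-\sin2\alpha$. If this is negative, reflect $\psi\mapsto-\psi$, which replaces $(\Delta,c_n)$ by $(-\Delta,-\bar c_n)$. Then divide $\Delta$, $F$ and all $c_n$ by $|g_1\gamma_1|$, keeping their names. We now have $\Delta>0$ and

$$w:=F_1=e^{-i\beta}Km_1,\qquad K=G/g_1,\qquad \tan\beta=|\cot\alpha|,\quad 0<\beta<\pi/2 .$$

Choose bounds as follows. Sums run over $n\ge2$, and suprema over $j\ge0$ with $j\equiv n\pmod 2$:

$$\epsilon\ge\sum|c_n|,\qquad \epsilon_1\ge\sum n|c_n|,\qquad \epsilon_2\ge\sum n^2|c_n|,$$

$$\epsilon\ge\epsilon_+\ge\sum\sup_j\,(g_j\operatorname{Re}c_n),\qquad \ell_\pm\ge\sum n\sup_j\,(\mp g_j\operatorname{Im}c_n).$$

Let $\kappa\ge0$ bound $g_j/g_1$ from above for all odd $j\ge3$. For a number $D$ with $\kappa+\epsilon<D<1/2$, set

$$d^2=\max\{D^2+3\epsilon D,\ (D+\epsilon)^2+\epsilon_1^2\},\qquad J=\Big(1-\frac{\epsilon}{2D}\Big)^{-1},$$

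$$\Lambda=d+\epsilon_1+2\sqrt{(D+\epsilon)\tan\beta+\ell_+},\qquad B=1+\kappa-\Lambda\tan\beta .$$

**Proposition 2.** *Suppose that*

- *(C1) $D+d^2/D+\kappa/(2D)<B$;*
- *(C2) $\kappa J/2+J^2(\Lambda\ell_++B\epsilon_+)\le D^2$;*
- *(C3) $\lambda_*:=(D-\epsilon_+)\tan\beta-\ell_->0$;*
- *(C4) $\epsilon+\epsilon_2<D$, or $\lambda_*>2\epsilon_1+3\sqrt\epsilon$.*

*Then for all small $\sigma>0$, (3) has a $2k$-cluster antiphase chimera. It is normal if $\sin2\alpha>0$ and flipped otherwise.*

The Appendix checks these conditions in cases (a)–(d), which proves Theorem 1.

*Proof.* Let $\mathcal P$ project $V$ onto the mode $e^{i\tau}\cos\xi$. In (9), this component determines the coefficient of $\cos\xi$ in $w$. We fix the origin of time by requiring that coefficient to be a real number $p>0$. The unknowns are $p$, $\Delta$ and $V^\perp=(1-\mathcal P)V$.

At $\sigma=0$, use the homotopy

$$V\in\big(\mathcal P+\varrho(1-\mathcal P)\big)\mathcal R_0,\qquad 0\le\varrho\le1 .$$

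It multiplies the $c_n$ with $n\ge2$, and the eigenvalues $g_j/g_1$ of $K$ with $j\ge3$, by $\varrho$. All the chosen bounds remain valid. Steps 1–3 concern any solution of this homotopy with $p>0$ and $\Delta\ge D$. Write $Q=\langle\bar m_1Km_1\rangle$. Since $p>0$, we have $Y>0$.

*Step 1: drifting and locked arcs exist.* By symmetry $w(\pi/2)=0$. There $|F|\le\epsilon<\Delta$, so the oscillators near $\xi=\pi/2$ drift.

By (10) and (12),

$$Q\cos\beta\ge(\Delta-\epsilon_+)Y>0,\qquad L\ge Q\sin\beta-\ell_-Y\ge\lambda_*Y .$$

Since $y=1$ wherever $\lambda\ne0$, it follows that $\operatorname{ess\,sup}|\lambda|\ge\lambda_*$. So at some $\xi$ the function $F-\Delta$ has a zero with slope at most, or arbitrarily close to, $-\lambda_*$. Also $\Delta Y\le Q+\epsilon Y\le(1+\epsilon)Y$, so $\Delta<2$.

At this $\xi$ there are exactly two zeros, both simple. To see this, let $F^{(1)}=\operatorname{Re}(we^{-i\psi})$.

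- If $\epsilon+\epsilon_2<D$, then $F$ is strictly concave on the interval $\{F^{(1)}\ge\Delta-\epsilon\}$, which contains all zeros.
- Under the other alternative in (C4),
$$|w|^2>(\Delta-\epsilon)^2+(\epsilon_1+3\sqrt\epsilon)^2\ge(\Delta+\epsilon)^2+\epsilon_1^2 .$$
Then $F'\ne0$ on the two intervals where $|F^{(1)}-\Delta|\le\epsilon$, and each contains one zero.

The property persists on an arc of values of $\xi$.

*Step 2: bounds on $p$.* Since $|m_1|\le1$, we have $p\le4/\pi$. Step 1 and (10) give $D\le\max F\le C\sqrt Y$. Furthermore,

$$p^2/2\ge Q-\kappa\|m_1\|^2\ge(D-\epsilon_+-\kappa)Y .$$

Hence $p>p_0$ for a constant $p_0>0$ independent of $\varrho$.

*Step 3: no solution has $\Delta=D$.* Suppose one does. At a locked phase,

$$|w|^2=(F^{(1)})^2+(F^{(1)\prime})^2,\qquad |F^{(1)}|\le D+\epsilon,\qquad |F^{(1)\prime}|\le\min\{|w|,\ |F'|+\epsilon_1\}.$$

Integrate over $\nu_\xi$, and use (11) at drifting points. Almost everywhere,

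$$|w|\le d+|\lambda|,\qquad |w|^2\le Dy\,(D+d^2/D-Dy)+(|w|+\epsilon_1)|\lambda| . \tag{13}$$

The function $w$ is a convex combination of a cosine of amplitude at most $4/\pi$ and a moving average with Lipschitz constant at most $1/|\sin s|$. So it is Lipschitz with constant $4/\pi$, and it vanishes at $\pi/2$. Integrating the first inequality in (13) over $[0,\pi/2]$ therefore gives

$$L\ge\tfrac14\big(\max|w|-d\big)_+^2 .$$

By (12), $L\le(D+\epsilon)\tan\beta+\ell_+$. Consequently $|w|+\epsilon_1\le\Lambda$.

Write $\langle y^2\rangle=\vartheta Y$. The last two bounds in (10) give

$$\|m_n\|^2\le S:=J^2\vartheta Y\quad(n\ge2),\qquad \|m_1\|^2\le\tfrac12Y(1+J\vartheta).$$

Every relevant eigenvalue of $K$ equals $1$ or is at most $\kappa$. Thus $(K-1)(K-\kappa)\ge0$, which means

$$(1+\kappa)Q\le\|w\|^2+\kappa\|m_1\|^2 .$$

Insert (13), together with $L\le Q\sin\beta+\ell_+S$ and $Q\cos\beta\ge DY-\epsilon_+S$. This gives

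$$B(DY-\epsilon_+S)\le DY(D+d^2/D-D\vartheta)+\Lambda\ell_+S+\tfrac\kappa2Y(1+J\vartheta).$$

Dividing by $DY$, we obtain

$$B\le D+\frac{d^2}D+\frac\kappa{2D}+\frac\vartheta D\Big[\frac{\kappa J}2+J^2(\Lambda\ell_++B\epsilon_+)-D^2\Big].$$

This contradicts (C1) and (C2).

*Step 4: the degree.* Let $\mathcal U$ be the product of $(p_0,2)\times(D,2)$ with a large open ball for $V^\perp$. Identify $\mathbb R^2$ with $\mathbb C$, so that our inclusion has the form identity minus compact. By Steps 1–3, the homotopy has no solution on $\partial\mathcal U$.

At $\varrho=0$ the equation forces $V^\perp=0$. Scaling $V^\perp$ to zero inside $\mathcal R_0$ shows that the degree is that of the planar map $(p,\Delta)\mapsto p-e^{-i\beta}M(p/\Delta)$. Here $M$ is the classical sinusoidal response [1, 4],

$$M(U)=\frac2U\Big\langle1-\sqrt{(1-U^2\cos^2\xi)_+}+i\sqrt{(U^2\cos^2\xi-1)_+}\Big\rangle .$$

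This map has no zero with $0<\Delta\le D$. Indeed, (C1) and $2D<1$ imply $2D<1-\Lambda\tan\beta$. So Step 3 applies with $D$ replaced by $\Delta$, and with $\kappa$ and all higher-harmonic bounds set to zero.

We may therefore compute the degree on the whole positive quadrant. Up to sign, it is the degree of

$$(U,\Delta)\mapsto\Big(\log\frac{|M(U)|}{U\Delta},\ \arg M(U)-\beta\Big).$$

The first component decreases from $+\infty$ to $-\infty$ in $\Delta$. The second depends only on $U$; it equals $-\beta$ for $U\le1$ and tends to $\pi/2-\beta$ as $U\to\infty$. The degree is thus $\pm1$.

By Lemma 1, there are no fixed points on $\partial\mathcal U$ for small $\sigma\ge0$, so the degree stays $\pm1$. Fixed points therefore exist for all small $\sigma>0$. Any sequence of them with $\sigma\to0$ has a subsequence converging to a solution covered by Step 1. Lemma 2 now shows that they are chimeras for all small $\sigma$. The symmetries supply the $2k$ copies of each arc. ∎

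## 6. Chimeras at every distance from the threshold

We now prove Theorem 2. With many clusters, the coupling is effectively almost global. The square-root scaling below is that of Abrams and Strogatz [2], extended here to a non-sinusoidal interaction and made rigorous.

For $s=2\pi l+\pi/2$ we have exactly

$$G=\langle\cdot\rangle+\delta H,\qquad \delta=\frac1{2s},\qquad (Hg)(\xi)=\frac12\int_{\xi-\pi/2}^{\xi+\pi/2}\big(g(\xi')-g(\xi'+\pi)\big)\,d\xi' .$$

So we work with fields $V=V_0(\tau)+V_1(\xi,\tau)$, where $V_1$ is even in $\xi$ and changes sign under $\xi\mapsto\xi+\pi$. Write $F_\phi[V]$ for the associated function $F$.

Let $V_*=z_0-a$, so that $F_\phi[V_*](\psi)=\Gamma_\phi(-\psi)$. For $V_0$ near $V_*$, define $\phi$ and $\Delta$ as continuous functions of $V$ by

$$F_\phi[V_0]'(0)=0,\qquad \Delta=F_\phi[V_0](0),$$

with $\phi$ near $\phi_*$. This is possible because $\sum n\gamma_n\ne0$, and it gives $\phi-\phi_*=O(\|V_0-V_*\|_\infty)$.

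Put $u(\xi)=\delta^{-2}F_{\phi_*}[V_1](\xi,0)$. For constants $C_1,C_2>0$ chosen below, let $\mathcal C$ be the closed convex set defined by

$$\|V_0-V_*\|_\infty\le\delta^{2/3},\qquad \|V_1\|_\infty\le\delta^{5/3},\qquad C_1(1-\xi)\le u(\xi)\le C_2\ \text{ on }[0,\pi/2].$$

It is nonempty for small $\delta$: take $V_0=V_*$ and $V_1=\delta^2C_1\cos\xi\;V_*/\Gamma_{\phi_*}(0)$, noting that $\Gamma_{\phi_*}(0)<0$ by (6). We show that $\mathcal R_0$ maps $\mathcal C$ into its interior. All estimates are uniform on $\mathcal C$ as $\delta\to0$.

The function $F-\Delta$ is $C^2$-close to $\Gamma_0(-\psi)$. By (6), its global minimum is nondegenerate. The minimum is attained at $\psi_0=O(\delta^{5/3})$ and has value $v=\delta^2u+O(\delta^{7/3})$. Comparing second derivatives gives

$$F-\Delta=v+(1+o(1))\,\Gamma_0(\psi_0-\psi).$$

If $v\le0$, the measure $\nu_\xi$ is carried by $|\psi|=O(\delta)$. If $v>0$, it equals $\omega\,d\psi/(2\pi(F-\Delta))$ with $\omega=(1+o(1))\sqrt{2\Gamma_0''(0)v}$. In both cases,

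$$\int|\psi|\,d\nu_\xi=O(\delta|\log\delta|),\qquad \int\Gamma_0\,d\nu_\xi=\delta\big(I\sqrt{u_+}+o(1)\big), \tag{14}$$

where $\psi\in[-\pi,\pi]$ and

$$I=\sqrt{2\Gamma_0''(0)}\oint\frac{\Gamma_0(\chi)}{\Gamma_0(-\chi)}\,d\chi\in(0,\infty).$$

By the first estimate in (14), every output field satisfies

$$\|V_0-V_*\|_\infty=O(\delta|\log\delta|),\qquad \|V_1\|_\infty=O(\delta^2|\log\delta|).$$

By the second, its profile is $\mathcal Tu+o(1)$, where $\mathcal Tu=IH\sqrt{u_+}$. The symmetries of $u$ give

$$(\mathcal Tu)(\xi)=I\int_0^{\pi/2-\xi}\operatorname{sgn}(u)\sqrt{|u|}\,d\xi',\qquad 0\le\xi\le\pi/2 .$$

This operator preserves order. For large $C_2$ we have $\mathcal TC_2<C_2$. At the lower bound,

$$\mathcal T[C_1(1-\xi)]=\tfrac23I\sqrt{C_1}\,\big(1-|1+\xi-\pi/2|^{3/2}\big). \tag{15}$$

This is positive on $[0,\pi/2)$ and zero at $\pi/2$. For small $C_1$, it strictly exceeds $C_1(1-\xi)$ on all of $[0,\pi/2]$.

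Fix $\delta$ small. Then $\mathcal R_0$ maps $\mathcal C$ into its interior with a uniform margin. The outputs lie in a compact convex set $\mathcal K$. By Lemma 1, $\mathcal R_\sigma$ maps $\mathcal C\cap\mathcal K$ into itself for small $\sigma$, and so has a fixed point [17].

Consider any limit of these fixed points as $\sigma\to0$, and fix a small $\eta'>0$. For small $\delta$, (15) gives $v>0$ on $|\xi|\le\pi/2-\eta'$. There $F-\Delta>0$, so the oscillators drift forwards. Since $u(\xi+\pi)=-u(\xi)$, we have $v<0$ on $|\xi-\pi|\le\pi/2-\eta'$. There $F-\Delta$ has exactly two zeros, both simple. Lemma 2 gives the required arcs, with a normal profile.

Replacing $(\phi,\Delta)$ by $(\phi+\pi,-\Delta)$ changes the sign of $F-\Delta$. The estimates used only that locked measures are carried by zeros, so they still hold. This gives the flipped states. ∎

## 7. Conclusions

Clustered chimeras exist as exact solutions of the planar SNIPER ring in the continuum limit, with arbitrarily many clusters and for every $b>1$. At the coupling phase of [14], we obtained normal states for all $b\ge6$, and flipped states for $4.2\le b\le4.5$ and near the threshold. The flip has an explicit mechanism. The bifurcation parameter shifts the effective phase lag by $\alpha_0(b)$, and the first harmonic turns repulsive between $b=5.09$ and $b=5.03$.

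These results have limits.

- We have not proved stability of the collective states. Finite rings are controlled only for times of order $\log N$.
- The bound on $\sigma$ is not explicit. The simulations in [14] use $\sigma=0.1$ and an Euler scheme, and place the flip near $b=4$. We have not accounted for that difference.
- Our estimates do not reach the flipped examples of [14] at $b=2$.
- In Theorem 2, $\phi$ is determined together with the solution.

## Appendix. Verification of the criterion

**Kernel bounds.** For $j\ge1$ we have $|g_j|\le|g_1|$. For even $j\ge2$ we have $|g_j|\le|g_1\cos s|$. Also

$$g_3/g_1=1-\tfrac43\sin^2s,\qquad g_5/g_1=1-4\sin^2s+\tfrac{16}5\sin^4s,\qquad |g_j/g_1|\le\frac1{j|\sin s|}.$$

Hence $\kappa=1/5$ works whenever $|\sin s|\ge4/5$. For $0.70\le kr\le0.72$, inspecting $j=3,5,7$ and using the last bound for $j\ge9$ gives $\kappa=1/8$. For $kr=0.7$, the values of $\sin(2\pi j/5)$ give $\kappa=1/11$.

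**Harmonic bounds.** From (5), $|C_0|<1$ and $|\gamma_1|\ge1-2q$. Before normalization, $c_n=-i|\gamma_n|e^{-i\alpha'}$ for $n\ge2$, where $\alpha'=\phi-\arctan(3/(2b))$. Put

$$\epsilon^0=\sum_{n\ge2}\frac{|\gamma_n|}{|\gamma_1|}=\frac{|C_0|\,q(1-q)}{|\gamma_1|}.$$

For $q\le0.015$, summing geometric series gives the valid choices

$$\epsilon=\epsilon^0/|g_1|,\qquad \epsilon_1=2.016\,\epsilon,\qquad \epsilon_2=4.1\,\epsilon,\qquad \ell_\pm=\epsilon_1|\cos\alpha'| .$$

In (b) and (c), $\operatorname{Im}c_n<0$, so only negative $g_j$ contribute to $\ell_-$. In (c), also $\operatorname{Re}c_n<0$. We may then take

$$\ell_-=(2|\cos s|+3.1q)\,\epsilon^0\cos\alpha',\qquad\text{and in (c)}\quad \epsilon_+=(|\cos s|+q)\,\epsilon^0 .$$

**Case (a).** Take $\kappa=1/5$ and $D=0.36$. All higher-harmonic bounds are $O(b^{-2})$. In the limit $b\to\infty$ with $\tan\beta\le1/5$, the left side of (C1) is below $0.998$, while $B>1.02$. Condition (C2) becomes $0.1<0.1296$, and (C4) holds. Since $|\cos\alpha'|\le\tan\beta+O(b^{-1})$, we have $\ell_-=O(b^{-2}\tan\beta+b^{-3})$. This gives (C3) for large $b_0$ and $C$.

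**Cases (b) and (c).** Here $\beta=|0.1-\alpha_0|$ and $a\le\tan\alpha_0\le a(1+q)$. We take $D=0.36$, so $D^2=0.1296$.

| Quantity | Case (b) | Case (c) |
|---|---|---|
| $a$ | $\le0.08392$ | $[0.1125,\ 0.1208]$ |
| $q$ | $\le0.00705$ | $\le0.0146$ |
| $\lvert C_0\rvert$ | $\le1$ | $\le0.9$ |
| $\lvert g_1\rvert$ | $\ge0.636$ | $\ge0.2162$ |
| $\lvert\cos s\rvert$ | $\le0.588$ | $\le0.31$ |
| $\cos\alpha'$ | $\le0.34$ | $\le0.43$ |
| $\epsilon^0$ | $\le0.0072$ | $\le0.01334$ |
| $\tan\beta$ | $[0.015,\ 0.101]$ | $[0.012,\ 0.023]$ |
| $\kappa$ | $1/5$ | $1/11$ |
| $\epsilon,\ \epsilon_1,\ \epsilon_2$ | $0.012,\ 0.023,\ 0.05$ | $0.062,\ 0.125,\ 0.26$ |
| $\epsilon_+,\ \ell_+,\ \ell_-$ | $0.012,\ 0.008,\ 0.003$ | $0.005,\ 0.054,\ 0.0039$ |
| $d^2$ | $0.14256$ | $0.19656$ |
| $\Lambda$ | $\le0.83$ | $\le1.08$ |
| $B$ | $\ge1.11$ | $\ge1.06$ |
| Left side of (C1) | $\le1.04$ | $\le1.04$ |
| Left side of (C2) | $\le0.124$ | $\le0.127$ |
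| $\lambda_*$ | $\ge0.002$ | $\ge0.0003$ |

The first alternative of (C4) holds in both cases.

**Case (d).** As $b\downarrow1$, (5) gives $\epsilon=O((1-q)^2)$ and $\epsilon_1=O(1-q)$, so $\epsilon_+$ and $\ell_\pm$ also tend to zero. Moreover, $\tan\alpha_0\to1/2$, so $\tan\beta$ tends to a value in $(0.380,0.381)$.

Take $\kappa=1/8$ and $D=0.26$. In the limit, $\Lambda<0.89$ and $B>0.785$, while the left side of (C1) is below $0.761$. Condition (C2) becomes $0.0625<0.0676$. Finally $\lambda_*>0.09$, which gives (C3) and the second alternative of (C4). All these inequalities are strict, so they hold for $b$ close enough to $1$.
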